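\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}

\title{A short proof that graph-manifold groups are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Wise proved that closed non-geometric graph-manifold groups virtually embed
in $\GL_5(\Q[u])$, which settled the linearity of compact $3$-manifold
groups. We give a simpler proof in which one involution performs every
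gluing. It also lowers the dimension from five to four.
\end{abstract}

\maketitle

\section{Introduction}
Call a compact connected irreducible $3$-manifold a \emph{graph manifold}
if its JSJ decomposition has only Seifert fibered pieces.
Wise \cite{Wise} and Wu-Ye \cite{WY} independently showed that closed
graph-manifold groups are linear. In the non-geometric case, Wise embeds a
finite-index subgroup in $\GL_5(\Q[u])$, and Wu-Ye embed one in
$\GL_{73}(\R)$. We give a shorter construction with values in
$\GL_4(\Q[u])$. Thurston asked whether all $3$-manifold groups embed in
$\GL_4(\R)$ \cite[prob~3.33]{Kirby}, and Button \cite{Button} found
graph manifolds for which the answer is no. It follows from our result that
the answer becomes yes for a finite cover of each of them.

These were the last $3$-manifold groups whose linearity was in doubt.
The geometric cases are surveyed in \cite{AFW}. Virtual specialness
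accounts for nonpositively curved graph manifolds, by Liu \cite{Liu},
and for graph manifolds with boundary and mixed manifolds, by
Przytycki-Wise \cite{PWboundary,PWmixed}.

\begin{theorem}\label{thm:product}
Let $M$ be a closed connected $3$-manifold obtained by gluing finitely many
products $\Sigma_v\times S^1$ along their boundary tori, so that no gluing
matches the two fiber slopes. Suppose that every $\Sigma_v$ is compact,
connected and orientable, has genus at least one, and has a nonzero even
number of boundary circles. Then $\pi_1M$ embeds in $\GL_4(\Q[u])$, for an
indeterminate $u$, and hence in $\GL_4(\R)$.
\end{theorem}

Adding a trivial summand gives \cite[thm~1]{Wise}, which has the same
hypotheses. The proof occupies Sections~\ref{sec:cusps}-\ref{sec:gluing}.
Section~\ref{sec:covers} derives the linearity of all compact $3$-manifold
groups, and Section~\ref{sec:example} gives an example showing that
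dimension four is optimal.

The plan is Wise's. Each base surface is given unipotent boundary holonomy,
one handle absorbs the fiber components of the boundary loops, the two
fibers are exchanged across each torus, and a rank-one leading coefficient
detects reduced words. We simplify it in three ways. Working in
$\Gamma_1(3)$ makes the boundary matrices unipotent from the outset, so no
signs need repair. A count of linear equations removes the need for a
Heisenberg summand, and this saves a dimension. Finally, all gluings look
alike in the coordinates given by the two fibers, so a single matrix $X$
with $X^2=I$ replaces the gluing maps, shears and signs that Wise chooses
edge by edge. Faithfulness is then read off from one product.

Detecting reduced words by leading coefficients goes back to Shalen
\cite{Shalen}. The method also underlies \cite{WY}, and Douba-Tsouvalas
\cite{DT} apply it to amalgams using a unipotent shear.
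Our vertex groups lie in the centralizer of a transvection in $\GL_4$.
Button examined this centralizer in \cite[\S6]{Button} and excluded it for
his examples, whose base surfaces are tori with one boundary circle.

\section{Surfaces with unipotent cusps}\label{sec:cusps}

Let $\Sigma$ be one of the surfaces in Theorem~\ref{thm:product}, with genus
$g$ and $m$ boundary circles. Writing $[a,b]=aba^{-1}b^{-1}$, fix a standard
presentation
\begin{equation}\label{eq:surface}
F=\pi_1\Sigma=\langle a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_m
\mid [a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_m=1\rangle .
\end{equation}

\begin{lemma}[Cusps]\label{lem:cusps}
There is an embedding $j:F\to\SL_2(\Z)$ such that:
\begin{enumerate}
\item[(a)] each $j(c_i)$ is a nontrivial unipotent, with fixed point
$\xi_i\in\mathbb P^1(\Q)$, say;
\item[(b)] $j(f)\xi_k=\xi_i$ only if $k=i$ and $f\in\langle c_i\rangle$;
\item[(c)] $1$ is not an eigenvalue of $j([a_1,b_1])$.
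\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma_1(3)$ consists of the matrices in $\SL_2(\Z)$ congruent to
$\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ modulo $3$.
None has trace $-2$, so $-I\notin\Gamma_1(3)$ and its parabolic elements are
unipotent. The quotient $\Gamma_1(3)\backslash\mathbb H^2$ is a sphere with
two cusps and one cone point, of order $3$ \cite[ch~3]{DS}. Its cyclic triple
cover branched at these three points is a twice-punctured torus $Y$.

Write $\pi_1Y=\langle a,b,c,c'\mid[a,b]cc'=1\rangle$ and let $d=g-1+m/2\ge g$.
Let $a$ act on $d$ points as a $d$-cycle, $b$ trivially, $c$ as a $g$-cycle,
and $c'$ as its inverse. The resulting connected cover of $Y$ has
$2(1+d-g)=m$ punctures and Euler characteristic $-2d=2-2g-m$, so it is
homeomorphic to the interior of $\Sigma$. This embeds $F$ in $\Gamma_1(3)$.

Now (a) and (b) are the usual description of the cusps of a finite-area
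hyperbolic surface: punctures correspond bijectively to orbits of parabolic
fixed points, and the loop around a puncture generates the stabilizer.
The element $[a_1,b_1]\ne1$ is null-homologous, whereas no nonzero power of
a $c_i$ is, since $m\ge2$. So its image is not parabolic, giving (c).
\end{proof}

\section{Representing the pieces}\label{sec:pieces}

Let $K\le\GL_4(\Q)$ be the group of matrices of the following form, with
diagonal blocks of sizes $1,2,1$:
\[
\begin{pmatrix}1&*&*\\0&A&*\\0&0&1\end{pmatrix},\qquad A\in\GL_2(\Q).
\]
Taking the \emph{middle block} $A$ is a homomorphism, with section
$A\mapsto\wh A=1\oplus A\oplus1$. In terms of matrix units, put
$Z^t=I+tE_{14}$ and $U(s,t)=I+sE_{23}+tE_{14}$ for $s,t\in\Q$.
Then $Z^t$ is central in $K$, and $U:\Q^2\to K$ is a homomorphism.

\subsection{Lifting a commutator}

\begin{lemma}[Handle]\label{lem:handle}
Let $A,B\in\GL_2(\Q)$, and suppose that $1$ is not an eigenvalue of
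$C=[A,B]$. For every $r\in\Q$ there are $\tilde A,\tilde B\in K$, with middle
blocks $A,B$, such that $[\tilde A,\tilde B]=\wh CZ^r$.
\end{lemma}

\begin{proof}
For rows $\alpha,\beta$ and columns $x,y$, let
\[
\tilde A=\begin{pmatrix}1&\alpha&0\\0&A&x\\0&0&1\end{pmatrix},\qquad
\tilde B=\begin{pmatrix}1&\beta&0\\0&B&y\\0&0&1\end{pmatrix}.
\]
Block by block, the equation $\tilde A\tilde B=\wh CZ^r\tilde B\tilde A$ reads
\[
x+Ay=C(y+Bx),\qquad \alpha(B-I)=\beta(A-I),\qquad \alpha y-\beta x=r.
\]
The first condition is two homogeneous linear equations in four unknowns,
so it has a solution $(x,y)\ne0$. This solution is outside the subspace
$L=\{((A-I)q,(B-I)q):q\in\Q^2\}$, since on $L$ the condition becomes $Cq=q$.
Hence some linear functional $(x',y')\mapsto\alpha y'-\beta x'$ vanishes on
$L$ and takes the value $r$ at $(x,y)$. These are the other two conditions.
\end{proof}

\subsection{The vertex groups}

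Regard $\pi_1M$ as the fundamental group of a graph of groups with vertex
groups $H_v=F_v\times\langle z_v\rangle$, where $F_v=\pi_1\Sigma_v$ and $z_v$
is the fiber. The oriented edges $e$ leaving $v$ index the boundary
generators $c_e$ of $F_v$ in \eqref{eq:surface}. The edge group
$G_e=G_{\bar e}\cong\Z^2$ is identified with $P_e=\langle c_e,z_v\rangle$ by
a map $\iota_e$.

For $e:v\to w$, the \emph{far fiber} $\iota_{\bar e}^{-1}(z_w)$ and the
\emph{near fiber} $\iota_e^{-1}(z_v)$, in this order, form a basis of
$G_e\otimes\Q$, by the hypothesis on slopes. Coordinates in this basis will
be called \emph{$e$-coordinates}. Reversing $e$ swaps the two coordinates.
Thus $z_v$ has $e$-coordinates $(0,1)$, and $c_e$ has $e$-coordinates
$(s_e,t_e)$ with $s_e\ne0$.

Fix $v$, and take $j$ from Lemma~\ref{lem:cusps}. Apply
Lemma~\ref{lem:handle} to $A=j(a_1)$, $B=j(b_1)$ and $r=-\sum t_e$, summed
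over the edges leaving $v$. Define $\rho:H_v\to K$ by
\[
\rho(a_1)=\tilde A,\qquad \rho(b_1)=\tilde B,\qquad
\rho(c_e)=\wh{j(c_e)}\,Z^{t_e},\qquad \rho(z_v)=Z,
\]
and by $\rho(f)=\wh{j(f)}$ on the remaining handle generators. The relation
in \eqref{eq:surface} holds because the powers of $Z$ cancel. The middle
block of $\rho(fz_v^n)$ is $j(f)$ and $Z$ has infinite order, so $\rho$ is
injective on $H_v$.

All nontrivial unipotents in $\GL_2(\Q)$ are conjugate, so we can choose
$D_e\in\GL_2(\Q)$ with
$j(c_e)=D_e\left(\begin{smallmatrix}1&s_e\\0&1\end{smallmatrix}\right)D_e^{-1}$.
Checking on the generators $c_e$ and $z_v$ gives
\begin{equation}\label{eq:peripheral}
\rho(\iota_e(h))=\wh D_e\,U(s,t)\,\wh D_e^{-1}
\quad\text{for $h\in G_e$ with $e$-coordinates $(s,t)$.}
\end{equation}
The fixed point of $j(c_e)$ is $D_e\infty$, and a $2\times2$ matrix fixes
$\infty$ exactly when its lower left entry is zero. So for edges $e,e'$
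leaving $v$ and $h\in H_v$, Lemma~\ref{lem:cusps}(b) says that
\begin{equation}\label{eq:entry}
\bigl(\wh D_e^{-1}\rho(h)\wh D_{e'}\bigr)_{32}\ne0
\quad\text{unless $e'=e$ and $h\in P_e$.}
\end{equation}

\section{Gluing by one involution}\label{sec:gluing}

Let $S$ be the permutation matrix of $(12)(34)$, let
$\ell=(1,1,0,0)^{\mathsf t}$ and $\phi=(0,0,1,-1)$, and put
\[
X=S+u\,\ell\phi=
\begin{pmatrix}0&1&u&-u\\1&0&u&-u\\0&0&0&1\\0&0&1&0\end{pmatrix}.
\]
We need three identities:
\begin{equation}\label{eq:X}
X^2=I,\qquad U(s,t)X=XU(t,s),\qquad \phi k\ell=k_{32}\quad(k\in K).
\end{equation}
The first follows from $S\ell=\ell$, $\phi S=-\phi$ and $\phi\ell=0$.
The second holds because $S$ conjugates $E_{23}$ to $E_{14}$, while every
$U(s,t)$ fixes $\ell$ and $\phi$. The third holds because
$k_{31}=k_{41}=k_{42}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Consider the group generated by the $H_v$ and the oriented edges, subject to
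$e\bar e=1$ and $\iota_e(h)e=e\iota_{\bar e}(h)$ for $h\in G_e$.
Then $\pi_1M$ is its subgroup of words $h_0e_1h_1\cdots e_nh_n$, where
$e_1\cdots e_n$ is a loop at a base vertex and each $h_i$ lies in the group
of the vertex at which it is inserted \cite[\S I.5.1]{Serre}.
Extend $\rho$ from the vertex groups by
\[
\rho(e)=\wh D_e\,X\,\wh D_{\bar e}^{-1}.
\]
The first identity in \eqref{eq:X} gives the first relation. The second
identity and \eqref{eq:peripheral} give the second relation, since reversing
$e$ swaps coordinates. So we have $\rho:\pi_1M\to\GL_4(\Q[u])$.

Write a nontrivial element as $\gamma=h_0e_1h_1\cdots e_nh_n$ with $n$
minimal. If $n=0$ then $\rho(\gamma)\ne I$, as $\rho$ is injective on vertex
groups. Otherwise
\[
\rho(\gamma)=k_0Xk_1X\cdots Xk_n,
\]
where all $k_i\in K$, and
$k_i=\wh D_{\bar e_i}^{-1}\rho(h_i)\wh D_{e_{i+1}}$ for $0<i<n$.
We cannot have both $e_{i+1}=\bar e_i$ and $h_i\in P_{\bar e_i}$, for then the
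relations would shorten the word. By \eqref{eq:entry} and \eqref{eq:X}, the
scalars $\phi k_i\ell$ with $0<i<n$ are therefore nonzero. The coefficient of
$u^n$ in $\rho(\gamma)$ is
\[
k_0\ell\,(\phi k_1\ell)\cdots(\phi k_{n-1}\ell)\,\phi k_n\ \ne\ 0,
\]
so $\rho(\gamma)\ne I$. To embed in $\GL_4(\R)$, substitute a transcendental
number for $u$.
\end{proof}

\section{Covers and linearity of $3$-manifold groups}\label{sec:covers}

The reductions in this section follow \cite[\S5]{Wise}. We include them for
completeness.

\begin{lemma}[Covers]\label{lem:cover}
Theorem~\ref{thm:product} applies to some finite cover of each closed
non-geometric graph manifold.
\end{lemma}

\begin{proof}
By \cite[lem~2.1]{KL}, there is a finite cover whose JSJ pieces are products
$\Sigma_v\times S^1$ over orientable surfaces of genus at least two.
Adjacent JSJ pieces have different fiber slopes. Choose a nonseparating
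simple closed curve $\delta_v$ inside each $\Sigma_v$. Intersection number
modulo $2$ with $\bigcup_v\delta_v\times S^1$ defines a double cover that is
connected over each piece and trivial over each gluing torus. It replaces
each $\Sigma_v$ by a connected double cover with twice as many boundary
circles, and the slopes still differ.
\end{proof}

Recall that a group with an $\R$-linear subgroup of finite index is
$\R$-linear, by inducing the representation.

\begin{corollary}\label{cor:graph}
Let $M$ be a closed graph manifold. Then $\pi_1M$ is $\R$-linear. If $M$ is
non-geometric, then a finite-index subgroup of $\pi_1M$ embeds in
$\GL_4(\Q[u])$.
\end{corollary}

\begin{proof}
Geometric $3$-manifolds have $\R$-linear groups \cite{AFW}. For non-geometric
$M$, combine Lemma~\ref{lem:cover} with Theorem~\ref{thm:product}.
\end{proof}

\begin{corollary}\label{cor:all}
If $M$ is a compact connected $3$-manifold, then $\pi_1M$ is $\R$-linear.
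\end{corollary}

\begin{proof}
If $M$ has boundary, its double retracts onto it, so we may assume that $M$
is closed. After passing to a cover, it is also orientable. A free product
of two finitely generated $\R$-linear groups is linear over a field of
characteristic zero \cite{Nisnevich}. Being finitely generated, it embeds in
some $\GL_N(\C)\le\GL_{2N}(\R)$. So we may assume that $M$ is prime.
By geometrization, $M$ is then geometric, mixed, or a graph manifold.
These cases are covered by \cite{AFW}, by the $\Z$-linearity of mixed
$3$-manifold groups \cite[cor~1.2]{PWmixed}, and by
Corollary~\ref{cor:graph}.
\end{proof}

\section{An example}\label{sec:example}

For comparison we take the manifold of \cite[\S6]{Wise}, the mapping torus of
a nonseparating Dehn twist in genus two. It has a single piece, with $g=1$
and $m=2$. Its group $G$ is generated by
$H=\langle a,b,c_1,c_2\mid[a,b]c_1c_2=1\rangle\times\langle z\rangle$
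and an edge $e$, with
\[
eze^{-1}=c_1z,\qquad e(c_2z)e^{-1}=z.
\]
Both boundary loops have coordinates $(1,-1)$, so $r=2$. The base surface is
$Y$ itself, and one outcome of the construction is
\[
\rho(a)=\begin{pmatrix}1&-1&1&0\\0&1&-2&1\\0&3&-5&2\\0&0&0&1\end{pmatrix},
\qquad
\rho(b)=\begin{pmatrix}1&2&-1&0\\0&7&-5&-3\\0&3&-2&-1\\0&0&0&1\end{pmatrix},
\]
\[
\begin{aligned}
\rho(c_1)&=I+3E_{23}-E_{14},\\
\rho(c_2)&=I-9E_{32}-E_{14},\\
\rho(z)&=I+E_{14},
\end{aligned}
\qquad
\rho(e)=\begin{pmatrix}0&u&-1/9&-u\\3&3u&0&-3u\\0&0&0&1\\0&1&0&0\end{pmatrix}.
\]
Here $C=\left(\begin{smallmatrix}1&-3\\9&-26\end{smallmatrix}\right)$,
$D_e=\left(\begin{smallmatrix}3&0\\0&1\end{smallmatrix}\right)$ and
$D_{\bar e}=\left(\begin{smallmatrix}0&1\\-9&0\end{smallmatrix}\right)$.

\begin{remark}
The group $G$ does not embed in $\GL_3$ over any field, so the dimension in
Theorem~\ref{thm:product} cannot be lowered.
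\end{remark}

\begin{proof}
Suppose it does, over an algebraically closed field. The element $z$ is not
central in $G$, and its centralizer is not solvable. By Jordan form, $z$ is
diagonalizable with eigenvalues $\lambda,\lambda,\mu$, where $\lambda\ne\mu$.
Each $c_iz$ is conjugate to $z$, commutes with $z$, and differs from $z$.
It therefore acts by $\lambda$ on the $\mu$-eigenline of $z$, and $c_i$ acts
there by $\lambda/\mu$. This line is $H$-invariant, so the surface relation
gives $\lambda^2=\mu^2$. Then $z^2$ is scalar, contradicting
$ez^2e^{-1}=c_1^2z^2$.
\end{proof}

\end{document}
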